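# Tight Space–Entropy Bounds for Extracting Fair Bits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much memory is needed to turn i.i.d. rolls of a loaded die into exactly fair bits at nearly the optimal rate. Von Neumann showed that three states suffice to obtain fair bits from a biased coin, and Elias showed that the output rate can approach the entropy of the source. How many states does it take to come within $\varepsilon$ of the entropy?

For almost every die with $k$ faces, we prove that the answer is $\varepsilon^{-k/2+o(1)}$. Equivalently, the optimal space is $(k/2+o(1))\log(1/\varepsilon)$ bits. The lower bound applies even when the die is known, and the matching machine emits exactly fair bits whichever die it is given. We also show that a machine that is exact for all dice needs $\Omega(\varepsilon^{-(k-1)/2})$ states to be efficient at any one of them. We know of no earlier space lower bound for this problem.

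The lower bound compares shortest-path potentials for nearby dice and uses a count of rational points near the graph of the entropy function. The upper bound runs Elias's algorithm periodically, with a much shorter clock and a slowly moving frame of reference.

## 1 Introduction

We study the conversion of i.i.d. rolls $X_1,X_2,\dots$ of a die $p=(p_1,\dots,p_k)$ into independent fair bits. The problem goes back to von Neumann [13]. We consider streaming algorithms with a finite state set $\mathbb S$, which operate as follows.

> **Input:** $X_1,X_2,\dots$ i.i.d. from $p$
>
> For $t=1,2,\dots$: read $X_t$, **emit** a possibly empty string of bits, and update the state.

The algorithm is deterministic, and its output must be exactly uniform. It is *universal* if this holds for every die with positive face probabilities.

**Complexity.** The *space* of the algorithm is $\log|\mathbb S|$, with logarithms in base two. Its *entropy loss* is the Shannon entropy $H(p)$ minus the long-run expected number of output bits per roll.

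Elias [3] proved that the loss can be made arbitrarily small. Zhou and Bruck [14] and Kozen and Soloviev [5] studied how it depends on space. The protocol of [5] for a general die loses $\Theta((\log s)/s)$ bits per roll with $s$ bits of space. The best earlier bound we know follows from the streaming algorithm of Blume-Kohout, Croke and Gottesman [1]. For a coin, restarting it periodically gives loss $\varepsilon$ with $(3+o(1))\log(1/\varepsilon)$ bits. These works give upper bounds and leave the optimal space undetermined.

**Main Results.** We determine the optimal space, including its leading constant.

> **Theorem 1.** Let $k\ge2$. For almost every die $p$ with $k$ faces, the following hold as $\varepsilon\to0$.
>
> 1. Every extractor that is exact for $p$ and has loss at most $\varepsilon$ at $p$ has at least $\varepsilon^{-k/2+o(1)}$ states.
> 2. Some universal extractor with $\varepsilon^{-k/2+o(1)}$ states has loss at most $\varepsilon$ at $p$.

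"Almost every" refers to Lebesgue measure on the probability simplex. In particular, a typical biased coin requires $(1+o(1))\log(1/\varepsilon)$ bits.

The extractor in part 2 is correct for all dice, but its efficiency is tuned to $p$. As in [2, 5], we count states and do not charge for computing the transition function.

For universal extractors, a weaker bound holds with no exceptional dice.

> **Theorem 2.** For every die $p$ with $k$ positive face probabilities, a universal extractor with loss at most $\varepsilon$ at $p$ has $\Omega(\varepsilon^{-(k-1)/2})$ states.

**Organization.** Section 2 recalls the classical extractors and outlines the proofs. Section 3 fixes the model, and Section 4 proves the Diophantine fact that both bounds use. Sections 5 and 6 prove the lower bounds. Sections 7 and 8 give the construction. Sections 9 and 10 cover related work and open questions.

## 2 Background on Extracting Fair Bits

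### 2.1 A Three-State Extractor

Von Neumann's algorithm reads coin tosses in pairs. It emits 0 on the pair $(1,2)$, emits 1 on $(2,1)$, and emits nothing otherwise. The two productive pairs are equally likely for every bias, so the algorithm is universal. Its rate is only $p_1p_2$ bits per toss.

### 2.2 Reducing Entropy Loss by Merging

The *type* of an input word is its vector of face counts. Words of the same type are equally likely. Elias [3] divides the words of each type into bins whose sizes are powers of two, and outputs the index of the input within its bin. A block of $N$ rolls then loses $O(\log N)$ bits.

Blume-Kohout et al. [1] build the bins incrementally. When two bins of equal size reach the same type, they merge, and the algorithm emits one bit that says which of the two contained the input. For a coin, the state consists of three integers of size at most $N$. Taking $N$ of order $\varepsilon^{-1}\log(1/\varepsilon)$ gives the bound quoted above.

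### 2.3 Proof Idea

Write $\varepsilon=W^{-2}$. An efficient extractor must track two quantities in its state:

- the information content of the input modulo one, with average error $O(W^{-2})$ per roll;
- the deviation of the input type from its mean, with average error $O(W^{-1})$ per roll.

The second requirement comes from exactness for dice at distance $1/W$ from $p$.

The deviation is a random walk in $k-1$ dimensions. Errors of size $1/W$ cannot confine it to a volume much below $W^{k-1}$. For typical $p$, the two quantities together also distinguish the types seen during nearly $W$ consecutive rolls. The state therefore contains a clock with nearly $W$ values, which gives $W^{k-o(1)}$ states in all.

Our construction stores little more than this deviation and this clock. After a period of about $W$ rolls, it subtracts a fixed vector from the type and reuses its states. Occasionally it switches to a different vector, to steer the deviation back toward zero. The main task is to choose the bin sizes so that these operations preserve exactness.

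## 3 Preliminaries

**Notation.** Put $d=k-1$, and let $\Delta$ be the set of dice with $k$ positive face probabilities. For $w\in\mathbb R^k$, let $\bar w\in\mathbb R^d$ consist of its first $d$ coordinates. For $w\in\mathbb Z^k$ and $\theta\in\Delta$, define
$$
n(w)=\sum_a w_a,\qquad \theta^w=\prod_a\theta_a^{w_a},\qquad I_\theta(w)=\log\frac1{\theta^w},\qquad D(w)=\bar w-n(w)\bar p .
$$
We apply these functions to a word, or to a single face, through its type. The norm $\|\cdot\|$ is Euclidean, and $\mathrm{KL}$ denotes relative entropy. Implied constants may depend on $p$ and on a fixed parameter $\eta$, but never on the extractor.

**Definition 3.** An *extractor* consists of a finite set $\mathbb S$, an initial state $s_0$, and, for each state $s$ and face $a$, a next state $s\cdot a$ and an output $\mathrm{out}(s,a)\in\{0,1\}^*$. Both maps extend to words. We assume that every state is reachable from $s_0$.

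- The extractor is *exact for $\theta$* if, on i.i.d. rolls of $\theta$, its output begins with $y$ with probability $2^{-|y|}$, for every binary string $y$.
- It is *universal* if it is exact for every $\theta\in\Delta$.
- Its *loss at $p$* is $H(p)-\lim_{t\to\infty} t^{-1}\,\mathbb E\,|\mathrm{out}(s_0,X_1\cdots X_t)|$.

Under $p$, the states form a finite Markov chain. The time averages of their laws converge to a stationary law $\pi$. Hence the limit exists and equals $\mathbb E\,|\mathrm{out}(s,a)|$ for independent $s\sim\pi$ and $a\sim p$.

The next lemma shows that knowing a typical die does not relax the exactness requirement. It uses the rationality of acceptance probabilities of finite automata, as in Mossel and Peres [8].

**Lemma 4.** If $p_1,\dots,p_d$ are algebraically independent over $\mathbb Q$, then every extractor that is exact for $p$ is universal.

*Proof.* Fix $y$. Record the state together with the part of $y$ emitted so far, and stop when $y$ is completed or contradicted. This is a finite Markov chain. The set of configurations from which $y$ can still be completed is the same for all $\theta\in\Delta$. On that set, the completion probabilities are the unique solution of a linear system with coefficients in $\mathbb Z[\theta_1,\dots,\theta_d]$.

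The probability that the output begins with $y$ is therefore a rational function over $\mathbb Q$. It equals $2^{-|y|}$ at $p$, so it equals $2^{-|y|}$ identically. ∎

## 4 Rational Points near the Entropy Surface

For $W\ge1$, consider the lattice
$$
\Lambda_W=\Big\{\Big(\frac{n(w)}W,\;D(w),\;W\big(I_p(w)-m\big)\Big):w\in\mathbb Z^k,\ m\in\mathbb Z\Big\}\subset\mathbb R^{k+1}.
$$
In the integer coordinates $(n(w),\bar w,m)$, the defining map is triangular with determinant $-1$. Thus $\Lambda_W$ has covolume one.

**Definition 5.** The die $p$ is *regular* if, for every $\eta>0$ and all sufficiently large $W$, each nonzero vector of $\Lambda_W$ has supremum norm at least $W^{-\eta}$.

We use the following counting theorem.

**Theorem 6** (Vaughan and Velani [12] for $d=1$; Huang [4, Theorem 1] for $d\ge2$). Let $F$ be a smooth real function with nonsingular Hessian on a neighborhood of a closed ball $\mathcal B\subset\mathbb R^d$, and let $\sigma>0$. For $Q\ge2$ and $0<\delta<1/2$, the number of $(x,n,m)\in\mathbb Z^d\times\mathbb Z\times\mathbb Z$ with
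$$
1\le n\le Q,\qquad x/n\in\mathcal B,\qquad |nF(x/n)-m|\le\delta
$$
is $O(\delta Q^{d+1}+Q^{d+\sigma})$. The constant depends only on $F$, $\mathcal B$ and $\sigma$.

**Lemma 7.** Almost every $p\in\Delta$ is regular.

*Proof.* Fix a rational $\eta>0$. Let $p$ range over a closed ball in the interior of a larger closed ball $\mathcal B\subset\Delta$. Constants in this proof are uniform over the smaller ball. It suffices to treat $W$ that are powers of two, since doubling $W$ changes each coordinate by a factor of at most two.

Suppose $(w,m)\ne0$ gives a vector of supremum norm less than $W^{-\eta}$, and put $n=n(w)$. If $n=0$, integrality forces first $w=0$ and then $m=0$. After a change of sign, we may therefore assume $1\le n\le W$. We have
$$
\|\bar w/n-\bar p\|_\infty<W^{-\eta}/n, \tag{1}
$$
so $w/n\in\mathcal B$ for large $W$. Also $I_p(w)=nH(w/n)+n\,\mathrm{KL}(w/n\,\|\,p)$, which gives
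$$
|nH(w/n)-m|\le W^{-1-\eta}+O(W^{-2\eta}/n)\le\frac1{4n}.
$$

The Hessian of $H$ is negative definite. By Theorem 6 with $\delta=1/(2Q)$, there are $O(Q^{d+\eta/2})$ such pairs $(w,m)$ with $Q/2\le n<Q$. By (1), each pair accounts for a set of dice of measure $O(W^{-d\eta}Q^{-d})$.

Summing over powers of two $Q\le2W$ bounds the measure of the exceptional dice by $O(W^{-\eta/2})$. This is summable over powers of two $W$, and the Borel–Cantelli lemma finishes the proof. ∎

## 5 State Potentials

In this section and the next, fix a universal extractor with loss at most $\varepsilon\le1$ at $p$. Put $W=\varepsilon^{-1/2}$.

For each $\theta\in\Delta$, define
$$
h_\theta(s)=\inf\{I_\theta(x)-|\mathrm{out}(s_0,x)| : x\text{ is a word with }s_0\cdot x=s\}.
$$
This shortest-path potential is the counterpart of the state information content that Draper and Saad [2] define for samplers. We will compare its values for several dice.

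Exactness gives $\theta^x\le2^{-|\mathrm{out}(s_0,x)|}$, so $h_\theta$ is finite and nonnegative. Appending a face to $x$ shows that the *slack*
$$
e_\theta(s,a)=h_\theta(s)+I_\theta(a)-|\mathrm{out}(s,a)|-h_\theta(s\cdot a)
$$
is nonnegative. For independent $s\sim\pi$ and $a\sim p$, stationarity cancels the potentials, and
$$
\mathbb E\,e_\theta(s,a)\le W^{-2}+\mathrm{KL}(p\,\|\,\theta). \tag{2}
$$

**Lemma 8** (The state tracks the deviation). There is a map $G:\mathbb S\to\mathbb R^d$ such that
$$
\mathbb E\,\|G(s\cdot a)-G(s)-D(a)\|=O(1/W).
$$

*Proof.* Fix a coordinate $j\le d$, and let $\theta_a$ be proportional to $p_a2^{\mathbf 1[a=j]/W}$. Then
$$
\log(\theta_a/p_a)=D(a)_j/W+O(W^{-2}).
$$
Since $\mathbb E\,D(a)=0$, it follows that $\mathrm{KL}(p\,\|\,\theta)=O(W^{-2})$. With $G_j=W(h_p-h_\theta)$, we have
$$
G_j(s\cdot a)-G_j(s)-D(a)_j=W\big(e_\theta(s,a)-e_p(s,a)\big)+O(1/W).
$$
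Both slacks are nonnegative and have mean $O(W^{-2})$ by (2). ∎

**Lemma 9** (The tracked deviation spreads out). There is a constant $\ell_0$ with the following property. If $\ell\ge\ell_0$ and a union of $M$ balls of radius $\ell$ contains $G(s)$ with $\pi$-probability at least $1/2$, then $M=\Omega((W/\ell)^d)$.

*Proof.* After a linear change of coordinates, which affects only constants, $D(a)$ has identity covariance. Let $E$ be the union of the concentric balls of radius $2\ell$. Its volume $V$ is $O(M\ell^d)$.

Let $\Phi$ be the fundamental solution of the Laplacian on $\mathbb R^d$. Let $\rho$ be a smooth probability density supported in the unit ball, and put $\rho_\ell(x)=\ell^{-d}\rho(x/\ell)$. The function $u=\Phi*\rho_\ell*\mathbf 1_E$ has three properties.

- Its Laplacian is $\rho_\ell*\mathbf 1_E$, which is nonnegative and equals one on the original balls.
- Its gradient is $O(V^{1/d})$ everywhere. Indeed, $\|\nabla\Phi(x)\|=O(\|x\|^{1-d})$, and the integral of $\|x\|^{1-d}$ over any set of volume $V$ is $O(V^{1/d})$.
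- Its third derivatives are $O(1/\ell)$ everywhere. Those of $\Phi*\rho$ are smooth and decay as $O(\|x\|^{-d-1})$, so they are integrable. By scaling, those of $\Phi*\rho_\ell$ have $L^1$ norm $O(1/\ell)$.

Stationarity, Lemma 8 and Taylor's theorem now give
$$
\begin{aligned}
0&=\mathbb E\big[u(G(s\cdot a))-u(G(s))\big]\\
&\ge\mathbb E\big[u(G(s)+D(a))-u(G(s))\big]-O(V^{1/d}/W)\\
&\ge\tfrac14-O(1/\ell)-O(V^{1/d}/W).
\end{aligned}
$$
If $\ell_0$ is large enough, this forces $V=\Omega(W^d)$. ∎

## 6 Lower Bounds

*Proof of Theorem 2.* Apply Lemma 9 with one ball of radius $\ell_0$ around each point $G(s)$. This gives $|\mathbb S|=\Omega(W^d)$. ∎

*Proof of Theorem 1, part 1.* Almost every $p$ is regular and has $p_1,\dots,p_d$ algebraically independent. Fix such a $p$. By Lemma 4 the extractor is universal, so Section 5 applies. Fix $0<\eta<1/4$, let $W$ be large, and put $N=\lfloor W^{1-2\eta}\rfloor$.

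Call a run of $N$ transitions *accurate* if the error norms in Lemma 8 sum to less than $W^{-\eta}/2$ and the slacks $e_p$ sum to less than $W^{-1-\eta}/2$. By Markov's inequality, a run started from $\pi$ is accurate with probability $1-O(W^{-\eta})$. Call a state *good* if a run started there is accurate with probability at least $1/2$. The good states have $\pi$-measure at least $1/2$.

Fix a good state $s$. Suppose a prefix of an accurate run from $s$ has type $w$, emits $m$ bits, and ends in $s'$. Telescoping gives
$$
\|G(s')-G(s)-D(w)\|<\tfrac12W^{-\eta},\qquad
|I_p(w)-m+h_p(s)-h_p(s')|<\tfrac12W^{-1-\eta}. \tag{3}
$$
Two such prefixes with different types must end in different states. Otherwise, subtracting their versions of (3) and using $N/W<W^{-\eta}$ would give a nonzero vector of $\Lambda_W$ with supremum norm less than $W^{-\eta}$.

Fix a length $t\in[N/2,N]$. By Chebyshev's inequality, with probability at least $1/4$ the run is accurate and its prefix of length $t$ satisfies $\|D(w)\|\le2\sqrt N$. Each type of length $t$ has probability $O(N^{-d/2})$, by Stirling's formula. Hence $\Omega(N^{d/2})$ types of length $t$ arise in this way. Summing over $t$, we obtain $\Omega(N^{1+d/2})$ distinct states $s'$ with $\|G(s')-G(s)\|\le3\sqrt N$.

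Choose a maximal family of good states whose $G$-values are pairwise more than $6\sqrt N$ apart. The closed balls of radius $6\sqrt N$ around these values cover the $G$-values of all good states. By Lemma 9, the family has $\Omega((W/\sqrt N)^d)$ members. The sets of states just counted are disjoint for different members, so
$$
|\mathbb S|=\Omega\big((W/\sqrt N)^d\,N^{1+d/2}\big)=\Omega(W^{k-2\eta}).
$$
Since $\eta$ is arbitrary, the result follows. ∎

## 7 Profiles on a Finite Window

We now prepare the upper bound. Fix a regular $p$ and $0<\eta<1/(2k+28)$. For large $W$, put
$$
R=W^\eta,\qquad K=R^{13},\qquad L=\log W,\qquad \lambda=e^{-L^2},\qquad \zeta=e^{-L^7}.
$$
Between periods, the extractor will store a point of the window
$$
\mathcal Z=\{z\in\mathbb Z^k:n(z)=0,\ \|\bar z\|\le L^3W\}.
$$
We need a small family of mass profiles on $\mathcal Z$ such that one period turns each profile into almost exactly a mixture of profiles in the family.

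**Proposition 10.** For all large $W$ there is a set $\mathcal M$ of at most $R^{k+13}$ *modes* as follows. Each mode $i$ has a vector $c_i$ of $k$ positive integers, an integer $m_i$, a function $\varphi_i:\mathbb Z^k\to[0,1]$ that vanishes outside $\mathcal Z$, and numbers $\beta_{ii'}\ge0$ for $i'\in\mathcal M$. With
$$
b_i=n(c_i),\qquad \alpha_i=2^{m_i}p^{c_i},\qquad \gamma_i=1-\alpha_i,
$$
they satisfy the following.

**(a)** $W\le b_i\le2R^{k+1}W$ and $0<\gamma_i\le Kb_i/W^2\le1/2$.

**(b)** $\sum_z\varphi_i(z)=1+O(\lambda)$ and $\sum_{i'}\beta_{ii'}=(1+O(\lambda))\gamma_i$.

**(c)** If $w$ is the type of $b_i$ rolls of $p$, then for every $z\in\mathcal Z$,
$$
\mathbb E\,\varphi_i(z+c_i-w)\ge\alpha_i\varphi_i(z)+\sum_{i'}\beta_{ii'}\varphi_{i'}(z)+\zeta .
$$

### 7.1 Choosing the Periods

**Lemma 11.** For every $u\in\mathbb R^d$ with $\|u\|\le L$, there are a vector $c$ of positive integers and an integer $m$ such that, uniformly in $u$,
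$$
b:=n(c)=(1+o(1))R^{k+1}W,\qquad v:=\frac{W D(c)}{b}=8u+o(1),
$$
$$
\gamma:=1-2^mp^c=(\ln2+o(1))\frac{Kb}{W^2}.
$$

*Proof.* The lattice $\Lambda_W$ has covolume one, and its first minimum is at least $1/R$. By Minkowski's second theorem, its last minimum is $O(R^k)$, and so is its covering radius. Choose $(c,m)$ whose lattice point is within $O(R^k)$ of $R^{k+1}(1,8u,K)$.

The estimates for $b$ and $v$ follow at once, and they imply that $c$ is positive. Moreover,
$$
I_p(c)-m=(1+o(1))KR^{k+1}/W=o(1).
$$
Since $2^mp^c=2^{-(I_p(c)-m)}$, this gives the estimate for $\gamma$. ∎

For this choice, put $\alpha=1-\gamma$, $\tau=b/W^2$ and $\kappa=\gamma/\tau$. Then $K/2\le\kappa\le K$ and $\tau K\le W^{-1/2}$.

Let $w$ be the type of $b$ rolls, and put $\xi=(\bar w-\bar c)/W$. Its mean is $-\tau v$ and its covariance is $\tau\Sigma$, where $\Sigma$ is the covariance of $D(a)$. The matrix $\Sigma$ is positive definite, with eigenvalues at most one. For functions on $\mathbb R^d$, define
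$$
Tg(x)=\mathbb E\,g(x-\xi),\qquad A=\frac{T-\alpha}{\gamma}.
$$
The operator $A$ does not preserve positivity. Nevertheless, its powers act on a Gaussian much as diffusion does.

### 7.2 Nearly Gaussian Profiles

Let $\Gamma_{\mu,C}$ be the Gaussian density with mean $\mu$ and covariance $C$. Call a real differential operator $P=\sum_{|\sigma|\le R}a_\sigma\partial^\sigma$ *mild* if $a_0=1$ and $|a_\sigma|\le R^{-3|\sigma|}$ for every multi-index $\sigma$.

**Lemma 12.** For each integer $0\le n\le\kappa/8$ there is a mild $P$ such that, with $t=n/\kappa$,
$$
A^n\Gamma_{u,\mathrm{Id}}=P\,\Gamma_{u-tv,\ \mathrm{Id}+t\Sigma}+O(e^{-R})
$$
uniformly on $\mathbb R^d$.

*Proof.* The Fourier multipliers of $T$ and $A$ are $\hat T(\omega)=\mathbb E\,e^{-\mathrm i\omega\cdot\xi}$ and $\hat A=1+(\hat T-1)/\gamma$. Put $q(\omega)=\mathrm i\,v\cdot\omega-\omega\cdot\Sigma\omega/2$.

On the complex polydisc of radius $R^3$, we have $q=O(R^6)$ and $\ln\hat T=\tau(q+O(R^9/W))$. Consequently,
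$$
\kappa\ln\hat A=q+O\big(R^9/W+\tau R^{12}+R^{12}/K\big)=q+O(1/R).
$$
The entire function $E=\hat A^ne^{-tq}$ thus satisfies $E(0)=1$, and $|E-1|\le1$ on the polydisc. Let $\hat P$ be its Taylor polynomial of total degree $\lfloor R\rfloor$. By Cauchy's estimates, $\hat P$ is the multiplier of a mild operator $P$. This operator is real because $E(-\omega)=\overline{E(\omega)}$ for real $\omega$.

For real $\|\omega\|\le R$, we have $|E-\hat P|\le\sum_{j>R}(d/R^2)^j\le e^{-R}$. For real $\|\omega\|\ge R$, we have
$$
|\hat T-1|\le|\omega\cdot\mathbb E\xi|+\tfrac12\mathbb E(\omega\cdot\xi)^2\le2\tau\|\omega\|^2,
$$
so $|\hat A^n|\le e^{\|\omega\|^2/4}$. We also have $|\hat P|\le(1+d\|\omega\|/R^3)^R\le e^{\|\omega\|}$ and $|e^{tq}|\le1$ for all real $\omega$.

It follows that $(\hat A^n-e^{tq}\hat P)\,e^{-\|\omega\|^2/2}$ has $L^1$ norm $O(e^{-R})$. Fourier inversion gives the claim. ∎

We record two facts about $P\Gamma$, where $P$ is mild and $\Gamma=\Gamma_{\mu,C}$ has $C$ in a fixed compact set of positive definite matrices.

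First, let $x\in\mathbb C^d$ and $r=1+\|x-\mu\|$. Cauchy's estimates on the polydisc of radius $1/r$ around $x$ give $|\partial^\sigma\Gamma(x)|=O(\sigma!\,r^{|\sigma|}|\Gamma(x)|)$, with a constant independent of $\sigma$. Since $\sigma!\le R^{|\sigma|}$ for $|\sigma|\le R$,
$$
|P\Gamma(x)-\Gamma(x)|\le O(|\Gamma(x)|)\sum_{1\le j\le R}(dr/R^2)^j\le O(|\Gamma(x)|)\,\big(e^{dr/R}-1\big). \tag{4}
$$
In particular, $P\Gamma=(1+o(1))\Gamma$ at real points within distance $\sqrt R$ of $\mu$.

Second, $\int P\Gamma=1$, and every Riemann sum of $P\Gamma$ over a grid $\delta\mathbb Z^d$ with $\delta\le1/R$ differs from the integral by $O(e^{-R})$. Indeed, (4) and a unit shift of the contour bound the Fourier transform by $O(e^{-\|\omega\|})$, and Poisson summation applies. The same estimate holds for Riemann sums of $y\mapsto P\Gamma(y)\,\Gamma_{y,\mathrm{Id}}(x)$, uniformly in real $x$.

### 7.3 Proof of Proposition 10

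**The modes.** A mode is a pair $i=(u,n)$ with $u\in R^{-1}\mathbb Z^d$, $\|u\|\le L$ and $0\le n<n_u:=\lfloor\kappa/8\rfloor$. Its data $c,m,v,\kappa,T,A$ are those chosen for $u$ in Section 7.1. The number of modes is $O((LR)^dK)\le R^{k+13}$, and (a) follows from Lemma 11.

For $0\le n\le n_u$, put $g_{u,n}=A^n\Gamma_{u,\mathrm{Id}}$. By the definition of $A$,
$$
Tg_{u,n}=\alpha g_{u,n}+\gamma g_{u,n+1}\qquad(n<n_u).
$$
If $n+1<n_u$, assign the weight $\beta'_{(u,n),(u,n+1)}=\gamma$.

It remains to decompose the last function $g_{u,n_u}$. For $n=n_u$ we have $t=1/8-O(1/K)$, so $u-tv=o(1)$. Put $\nu=P\,\Gamma_{u-tv,\,t\Sigma}$, with $P$ from Lemma 12. Then
$$
g_{u,n_u}=\nu*\Gamma_{0,\mathrm{Id}}+O(e^{-R})=\sum_{y\in R^{-1}\mathbb Z^d}R^{-d}\nu(y)\,\Gamma_{y,\mathrm{Id}}+O(e^{-R}).
$$
The eigenvalues of $t\Sigma$ are at most $1/8$. By (4), the coefficients $R^{-d}\nu(y)$ are positive within distance $\sqrt R$ of the mean, and the others have absolute sum $O(e^{-R})$. Those with $\|y\|\le L$ sum to $1+O(\lambda)$.

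Assign $\beta'_{(u,n_u-1),(y,0)}=\gamma R^{-d}\nu(y)$ for $\|y\|\le L$, and let all remaining weights be zero. For every mode $i$, we now have
$$
Tg_i\ge\alpha_ig_i+\sum_{i'}\beta'_{ii'}g_{i'}-O(e^{-R}),\qquad \sum_{i'}\beta'_{ii'}=(1+O(\lambda))\gamma_i. \tag{5}
$$

**Truncation.** Let $g_i^+$ equal $\max(g_i,0)$ on the ball $\|x\|\le L^3$, and zero elsewhere. The Gaussian in Lemma 12 has mean of norm at most $L+1$, and its covariance has eigenvalues in $[1,9/8]$. Lemma 12, (4) and the Riemann sum estimate give
$$
\|g_i^+-g_i\|_\infty=O(e^{-L^6/4}),\qquad \sum_{x\in W^{-1}\mathbb Z^d}W^{-d}g_i^+(x)=1+O(\lambda), \tag{6}
$$
and $g_i^+(x)\ge e^{-L^4}$ for $\|x\|\le L^2$.

**A strict surplus.** To absorb the errors, we add to each profile the function
$$
F=e^{-L^5}\max\big(\chi-e^{-L^6/8},\,0\big),\qquad \chi(x)=e^{-\|x\|^2/8}.
$$
It vanishes outside the ball $\|x\|\le L^3$. Inside that ball, $TF-F\ge e^{-L^5}(T\chi-\chi)$.

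Suppose $L^2\le\|x\|\le L^3$, and write $\chi(x-\xi)=\chi(x)e^Y$, where $Y=x\cdot\xi/4-\|\xi\|^2/8$. Since $\mathbb E\|\xi\|^j=O(\tau^{j/2})$ for $j\le6$,
$$
|\mathbb EY|=O(\tau L\|x\|),\qquad \mathbb EY^2=\Omega(\tau\|x\|^2),\qquad \mathbb E|Y|^3=o(\tau).
$$
The inequality $e^Y\ge1+Y+Y^2/2+Y^3/6$ then gives $T\chi(x)\ge(1+\tau)\chi(x)$.

Put $\beta_{ii'}=(1-C_0\lambda)\beta'_{ii'}$, with a constant $C_0\ge2$ large enough that $\sum_{i'}\beta_{ii'}\le\gamma_i$. By (5) and (6),
$$
T(g_i^++F)-\alpha_i(g_i^++F)-\sum_{i'}\beta_{ii'}(g_{i'}^++F)
\ \ge\ C_0\lambda\sum_{i'}\beta'_{ii'}g_{i'}^++(TF-F)-O(e^{-L^6/4}).
$$
For $\|x\|\le L^2$, the first term on the right is at least $\lambda\gamma_ie^{-L^4}$, and the second is at least $-e^{-L^5}$. For $L^2\le\|x\|\le L^3$, the first is nonnegative, and the second is at least $\tau e^{-L^5-L^6/8}$. Since $\gamma_i,\tau\ge1/W$, the right side exceeds $W^d\zeta$ in both cases.

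Setting $\varphi_i(z)=W^{-d}(g_i^++F)(\bar z/W)$ for $z\in\mathcal Z$ proves (b) and (c). ∎

## 8 Upper Bound

We turn the profiles into an extractor. Put
$$
B=\lceil L^8\rceil,\qquad f(w)=\lfloor I_p(w)\rfloor-B .
$$

We let the extractor toss an auxiliary fair coin. Each toss is implemented by von Neumann's procedure on faces 1 and 2, using separate rolls. This works for every $\theta\in\Delta$, multiplies the number of states by a constant, and takes $O(1)$ expected rolls under $p$. Moves that read no input are folded into the preceding transition.

With this coin, a law on $M$ outcomes with common denominator $Q\ge2$ can be sampled with $O(M\log Q)$ states and $O(\log Q)$ expected tosses. Assign an interval of integers to each outcome. Reveal a uniform $\lceil\log Q\rceil$-bit integer from its leading bit until its interval is known, and retry if it is at least $Q$. At most $M$ prefixes of each length are undecided.

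The extractor runs in independent *epochs*. An epoch consists of a start-up procedure followed by a sequence of *periods*, and it ends with a *restart*.

### 8.1 Tokens and Periods

A *token* at a node $w\in\mathbb Z^k$ has an integer *order* $j$, a *size* $2^j$, and a *weight* $2^jp^w$. Two tokens of order $j$ at the same node may be *merged* into one of order $j+1$. As in [1], we label the two parts 0 and 1, and the extractor emits the label of its own part when it passes through the merge.

For each mode $i$, we build layers $0,\dots,b_i$ of tokens.

- **Layer 0.** At each $z\in\mathcal Z$, place one token of order $j$ for each digit 1 in a position $j>f(z)$ of the binary expansion of $\varphi_i(z)p^{-z}$. These are the *initial tokens*. Their total weight $\psi_i(z)$ lies between $\varphi_i(z)-2^{1-B}$ and $\varphi_i(z)$.
- **Next layer.** For each face $a$, copy every token of the previous layer from its node $w'$ to $w'+\mathbf e_a$, keeping its order. At each node $w$, discard the copies of order less than $f(w)$. Then go through the orders in increasing sequence, and merge two tokens of the current order as long as at least three are present.

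During a period, the state of the extractor is a token. On reading $a$, it follows the corresponding copy through its merges. If that copy was discarded, it restarts.

The total weight at a node is at most an average of total weights in the previous layer, so it is at most one. Each node therefore has at most two tokens of each order, and all orders lie in $[f(w),I_p(w)]$.

The copies discarded at a node have total weight at most $2k\cdot2^{-B}$. Since $(2+2kb_i)2^{-B}\le\zeta$, Proposition 10(c) shows that for $z\in\mathcal Z$, the last layer satisfies
$$
\text{total weight at }z+c_i\ \ge\ \alpha_i\psi_i(z)+\sum_{i'}\beta_{ii'}\psi_{i'}(z). \tag{7}
$$

Our merging rule leaves one token of each order behind. This supplies the small tokens needed in the next lemma.

**Lemma 13.** Let $z\in\mathcal Z$. There are disjoint groups of last-layer tokens at $z+c_i$, one for each initial token at $z$, such that the group for the token of order $j$ can be merged into a single token of order $j+m_i$.

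*Proof.* Let $t(w)$ be the largest order of an initial token at a node from which $w$ can be reached, or $-\infty$ if there is none. We claim that if an order $j>\max(f(w),t(w))$ is present at $w$, then so is $j-1$.

The claim is vacuous in layer 0. In a later layer, a token of order $j$ was either created by a merge or copied from a predecessor. A merge leaves a token of order $j-1$. For a copy, the claim applies to the predecessor, because $f$ and $t$ are nondecreasing along edges. A token of order $j-1\ge f(w)$ is then copied as well, and merging never removes the last token of an order. This proves the claim.

In the last layer,
$$
t(w)\le I_p(w)-b_i\min_a I_p(a)<f(w),
$$
since $b_i\ge W$. The orders present at $w=z+c_i$ thus form an interval from $f(w)$ to some $j_{\max}$. If no order is present, (7) shows that there is nothing to prove.

The required orders $j+m_i$ are distinct. They are at least $f(w)$, because $j>f(z)$ and $m_i\le I_p(c_i)\le m_i+1$. We serve them in increasing sequence. When order $r$ is to be served, the earlier groups have total size at most $2^r-2^{f(w)}$.

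If $r\le j_{\max}$, the tokens of order at most $r$ have total size at least $2^{r+1}-2^{f(w)}$. If $r>j_{\max}$, all tokens have order at most $r$, and by (7) their total size covers all the required groups. In either case, the unused tokens of order at most $r$ have total size at least $2^r$. Some of them can therefore be merged into a token of order $r$, since tokens of distinct orders below $r$ have total size less than $2^r$. ∎

Call the tokens at $z+c_i$ outside these groups *spare*, and let $V(z)$ be their total size. Let $\mu_{ii'}$ be the largest multiple of $2^{m_i-B}$ with $\mu_{ii'}p^{c_i}\le\beta_{ii'}$. A period that reaches the node $z+c_i$ ends as follows.

- If $z\notin\mathcal Z$, the extractor restarts.
- If its token belongs to a group, it **stays**. It performs that group's merges and begins a new period at the corresponding initial token of mode $i$.
- If its token is spare and has order $j$, it attempts to **switch**. It selects the initial token of order $j'$ at $z$ in mode $i'$ with probability $\mu_{ii'}2^{j'}/V(z)$. It then emits $j'-j+m_i+B+1$ auxiliary fair bits and begins a new period at that token. With the remaining probability, it restarts.

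The switching probabilities sum to at most one by (7). They have a common denominator of $O(B)$ bits, because $V(z)$ and the numerators are multiples of $2^{f(z)+m_i-B}$, while $V(z)\le2^{I_p(z)+m_i+1}$. The bounds on orders show that the number of emitted bits lies between $0$ and $2B+2$.

### 8.2 Starting an Epoch

Fix a mode $i_0$. For every $\theta\in\Delta$, the start-up procedure must select an initial token $(z,j)$ of this mode with probability proportional to $2^j\theta^z$. We use the discrete form of Pitman's $2M-X$ theorem [10].

**Lemma 14.** Consider i.i.d. up and down steps with odds $\rho:1$. Start from $(u,v)=(0,0)$. A down step increments $u$. An up step decrements $u$ if $u>0$, and increments $v$ otherwise. Stop when $u+v=2X$. Then the final value $v\in\{0,\dots,2X\}$ has probability proportional to $\rho^v$, and the expected number of steps is $O(X^2)$.

*Proof.* Fix the sequence of values of $u+v$. A step that raises the sum and ends at $(u,v)$ is a down step if $u>0$, and an up step if $u=0$. A step that lowers the sum is an up step from $(u+1,v)$. Working backward, each final value of $v$ arises from exactly one step sequence.

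The number of up steps minus the number of down steps is $v-u$, which ends at $2v-2X$. The probability of that step sequence is therefore proportional to $\rho^v$.

Finally, $u+v\ge|v-u|$, and a $\pm1$ walk of any bias leaves $(-2X,2X)$ in $O(X^2)$ expected steps. ∎

Put $X=\lceil L^3W\rceil$, $N_a=\lfloor W^2p_a\rfloor$ and $r(z)=\prod_{a\le d}(N_k/N_a)^{z_a}$. If $n(z)=0$ and $\|\bar z\|_\infty\le X$, then $r(z)p^z\in[1/2,2]$. The start-up procedure has three steps.

1. For each $a\le d$ in turn, run the procedure of Lemma 14 and set $z_a=v-X$. A roll of $a$ gives an up step with probability $N_k/W^2$, and a roll of $k$ gives a down step with probability $N_a/W^2$. Other outcomes are ignored. The resulting $z$, with $n(z)=0$, has probability proportional to $r(z)\theta^z$.
2. Select the initial token of order $j$ at $z$ with probability $2^{j-1}/r(z)$. These probabilities sum to a number between $\psi_{i_0}(z)/4$ and $\psi_{i_0}(z)\le1$. If no token is selected, return to step 1.
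3. Emit $J_0+j$ auxiliary fair bits. Here $J_0=O(X)$ is a fixed integer with $J_0+j\ge1$ for every initial token.

Step 1 stores at most $d-1$ finished coordinates and the pair $(u,v)$. The probabilities in step 2 have a common denominator of $O(XL)$ bits. Step 3 needs a counter with $O(X)$ values. Each step therefore uses $X^kL^{O(1)}$ states. Under $p$, step 2 succeeds with probability $\Omega(X^{-d})$, so start-up takes $W^{O(1)}$ expected rolls.

### 8.3 Exactness

A *history* is the list of stays and switches, with their modes, since the current epoch began.

**Lemma 15.** For each history there are an integer $J$ and a function $C(\theta)$ with the following property. Take any token in the next period, of order $j$ at a node $w$. If the extractor reaches this token with this history, its output in the epoch has length $J+j$. For each string $y$ of that length, the probability of doing so with output $y$ is $C(\theta)\theta^w$.

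*Proof.* Start-up establishes the property for the initial tokens and the empty history, with $J=J_0$. Reading a face $a$ multiplies the probability by $\theta_a$. In a merge, each string of length $J+j+1$ arises from exactly one of the two parts. The property therefore passes through all layers.

A stay replaces $J$ by $J+m_i$ and $C$ by $C\theta^{c_i}$.

A switch to mode $i'$ replaces $J$ by $J'=J+m_i+B+1$. Consider an initial token $(z,j')$ of the new mode and a string of length $J'+j'$. Summing over the spare tokens at $z+c_i$, with orders $j$, its probability is
$$
\sum_{\text{spare}}C\theta^{z+c_i}\cdot\frac{\mu_{ii'}2^{j'}}{V(z)}\cdot2^{-(j'-j+m_i+B+1)}
=\Big(C\theta^{c_i}\mu_{ii'}2^{-m_i-B-1}\Big)\theta^z .
$$
If there are no spare tokens, (7) forces $\mu_{ii'}=0$, and the identity still holds. The factor in parentheses does not depend on $(z,j')$. ∎

**Corollary 16.** The extractor is universal.

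*Proof.* Fix $\theta\in\Delta$. A period that reads only face 1 increases $z_1$ by at least one, so $2X+1$ such periods in a row force a restart. Epochs are therefore almost surely finite. They are i.i.d., and each emits at least one bit.

Every restart is determined by the current token and fresh randomness. By Lemma 15, the output of an epoch is uniform given its length. A concatenation of independent nonempty strings with this property is a sequence of independent fair bits. ∎

### 8.4 Space and Entropy Loss

*Proof of Theorem 1, part 2.* By Lemma 7, we may assume that $p$ is regular.

**Space.** There are $W^{O(\eta)}$ modes. Each has $W^{1+O(\eta)}$ layers, each layer has at most $(2X+b_i+1)^d$ nodes, and each node has $O(B)$ tokens. Switching needs $W^{d+O(\eta)}$ further states, and start-up needs $W^{k+o(1)}$. The total is $W^{k+O(\eta)}$, where the constant in the exponent depends only on $k$.

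**Length of an epoch.** By Lemma 15, a history that ends in mode $i$ has probability $C(p)\,2^J\sum_z\psi_i(z)$ under $p$. Given this history, the next period ends in a stay with probability exactly $2^{m_i}p^{c_i}=\alpha_i$. It ends in a switch to $i'$ with probability
$$
\mu_{ii'}p^{c_i}\,\frac{\sum_z\psi_{i'}(z)}{\sum_z\psi_i(z)}=(1+O(\lambda))\beta_{ii'}+O(2^{-B}).
$$
By Proposition 10(b), it ends in a restart with probability $O(\lambda)$.

Let $Z$ be the expected sum of $b_i$ over the periods begun in an epoch. Then $Z=\Omega(1/\lambda)$, which exceeds every fixed power of $W$. The expected number of rolls in an epoch is finite and is at least $Z-\max_ib_i\ge Z/2$.

**Loss.** Define the *waste* of a sequence of moves as $I_p$ of the rolls read minus the number of bits emitted. Give a token of order $j$ at $w$ the potential $I_p(w)-j$, which lies in $[0,B+1)$.

- On a move between layers, the waste equals the increase in potential.
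- On a stay, it exceeds that increase by $I_p(c_i)-m_i=\log(1/\alpha_i)\le2\gamma_i$.
- An attempted switch has conditional probability at most $\gamma_i$. It uses $O(B)$ expected rolls and changes the potential by $O(B)$.

Start-up and the final restart contribute $W^{O(1)}$ in expectation. Since $\gamma_i\le Kb_i/W^2$, the expected waste of an epoch is at most $W^{O(1)}+O(BKZ/W^2)$.

By Wald's identity and the renewal–reward theorem, the loss equals the expected waste of an epoch divided by its expected number of rolls. It is therefore at most
$$
O(BK/W^2)+\lambda W^{O(1)}\le W^{-2+14\eta}
$$
for large $W$.

Taking $W=\varepsilon^{-1/(2-14\eta)}$ gives loss at most $\varepsilon$ with $\varepsilon^{-k/2-O(\eta)}$ states. Since $\eta$ can be arbitrarily small, the theorem follows. ∎

## 9 Related Work

**Entropy-Efficient Extraction.** Elias [3] and Peres [9] gave extractors whose rates approach the entropy. Seroussi and Weinberger [11] study optimal universal extraction from sources with memory. The works closest to our upper bound are [1, 5, 14], which also consider the space of the extractor. Our model and space measure are those of Kozen and Soloviev [5], and emitting one bit per merge is due to Blume-Kohout et al. [1]. The improvement comes from the periodic reuse of states that Proposition 10 makes possible.

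**Space Lower Bounds for Sampling.** Draper and Saad [2] treat the opposite conversion, from fair bits to a prescribed distribution. For almost every distribution on $k$ outcomes, they prove a lower bound of $(1/(k+1)-o(1))\log(1/\varepsilon)$ bits. We use two of their techniques: a shortest-path potential on the states, and reduction modulo one to reach a Diophantine problem. Our sharp exponent also requires the comparison of potentials in Lemma 8 and the spreading estimate in Lemma 9.

**Finite-State Coins and Counters.** Mossel and Peres [8] characterize the coins that a finite automaton can simulate from a coin of unknown bias. Leighton and Rivest [6] study the number of states needed to estimate a bias. Our mode index advances at rare random times and so acts as an approximate clock, in the manner of Morris's counter [7]. Here those times must also be independent of the stored deviation.

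## 10 Open Questions

**Efficiency for All Dice at Once.** The extractor of Theorem 1 is always exact, but it is designed to be efficient at one die. Our lower bound also applies to an extractor with loss at most $\varepsilon$ throughout a fixed open set of dice. We do not know the optimal exponent for that stronger requirement, even for coins.

**Exceptional Dice.** Theorem 1 does not identify any particular die as typical. A known dyadic die admits zero loss with a single state, although Theorem 2 rules this out for universal extractors. What is the optimal space for a known coin of bias $1/3$?

**Markov Sources.** The exponent $k/2$ arises from $k-1$ deviation coordinates and one clock. We conjecture that the exponent is $(r+1)/2$ for almost every member of the family of irreducible Markov chains on a fixed graph with $r\ge1$ free transition probabilities.
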